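\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Finite presentability in rearrangement groups]{Finite presentability in the Basilica Thompson group and other rearrangement groups}
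\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subgroup of type $\FP_2$ of the Basilica Thompson group $T_B$ is virtually free, unless it stabilizes a bounded Fatou component or a point where two such components touch. The homology of $T_B$ over any field is infinite-dimensional in every degree $k\ge2$. We also consider rearrangement groups of connected replacement systems with finite branching and finitely many orbits of vertices. We characterize those of type $\FP_2$, and show that they are all of type $\F_\infty$.
\end{abstract}

\maketitle

\section*{Introduction}

Belk and Forrest \cite{BF15} associated to the Julia set of $z^2-1$ a finitely generated, virtually simple group of homeomorphisms, the \emph{Basilica Thompson group} $T_B$ (see Example~\ref{ex:basilica}). Witzel and Zaremsky \cite{WZ} proved that it is not of type $\FP_2$, and so has no finite presentation. The bounded Fatou components and their points of contact form a tree on which $T_B$ acts. Call a subgroup \emph{elliptic} if it stabilizes one of these components or points. Our first result is:

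\begin{main}\label{thm:A}
Every subgroup of $T_B$ of type $\FP_2$ is elliptic or virtually free.
\end{main}

Both alternatives are needed, since $T_B$ contains an elliptic copy of Thompson's group $T$ and a non-elliptic copy of $\Z$ \cite{BF15}. For the same reason $T_B$ satisfies neither, so Theorem~\ref{thm:A} contains the result of \cite{WZ}. For $T_B$ itself the failure is already visible in homology with trivial coefficients:

\begin{main}\label{thm:B}
For every field $\mathbb F$ and every $k\ge2$, the vector space $H_k(T_B;\mathbb F)$ is infinite-dimensional.
\end{main}

The group $T_B$ belongs to the class of \emph{rearrangement groups} of \cite{BF19}, and the obstruction behind Theorem~\ref{thm:A} turns out to decide finite presentability for a large part of that class. An action is \emph{oligomorphic} if it has finitely many orbits of $n$-tuples for each $n$.

\begin{main}\label{thm:C}
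Let $\Gamma$ be the rearrangement group of a connected, possibly colored, replacement system with finite branching. Suppose that $\Gamma$ has finitely many orbits of gluing vertices. Then the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is of type $\FP_2$.
\item $\Gamma$ is of type $\F_\infty$.
\item The action on the gluing vertices is oligomorphic, or the limit space is a circle and $\Gamma$ is finitely generated and virtually free.
\end{enumerate}
\end{main}

The closest earlier result is due to Golan \cite{Gol}. She treats finitely generated closed subgroups of Thompson's group $F$ with finitely many orbits of dyadic points, and shows that finite presentability is equivalent both to type $\F_\infty$ and to having finitely many orbits of pairs. This corresponds to the case of Theorem~\ref{thm:C} where the limit space is an interval. For general limit spaces, sufficient conditions for type $\F_\infty$ were given by Belk and Forrest \cite{BF19} and by Perego and Tarocchi \cite{PT}. As an application we confirm the expectation of \cite{WZ} that the rabbit groups are not finitely presented (Corollary~\ref{cor:rabbit}).

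Witzel and Zaremsky asked for a virtually simple rearrangement group that is finitely presented but not of type $\F_\infty$. No group covered by Theorem~\ref{thm:C} can be one. We have not been able to remove the hypothesis on orbits from the equivalence of (1) and (2), which leaves the following open.

\begin{question*}
Does type $\FP_2$ imply type $\F_\infty$ for the rearrangement group of every connected replacement system with finite branching?
\end{question*}

\section{Background}\label{sec:background}

This section sets up replacement systems, their groups and their cube complexes. Basic facts that we state without proof are from \cite{BF19}.

\subsection{Edge replacement systems}

\begin{definition}[Replacement system]
A \emph{replacement system} consists of a finite set of colors, a \emph{base graph} $G_0$, and for each color $c$ a graph $R_c$ with distinct \emph{initial} and \emph{terminal} vertices. All graphs are finite and directed, with colored edges. To \emph{expand} an edge of color $c$ is to substitute a copy of $R_c$ for it. An \emph{expansion} of a graph is the result of finitely many such steps.

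Throughout the paper, systems have the following three properties.
\begin{itemize}
\item They are \emph{expanding}: there are no isolated vertices, each $R_c$ has at least three vertices and two edges, and its initial and terminal vertices are not adjacent.
\item They are \emph{connected}: $G_0$ and all the $R_c$ are connected.
\item They have \emph{finite branching}: some number $\Delta$ bounds the degrees in all expansions of $G_0$.
\end{itemize}
\end{definition}

The edges of expansions of $G_0$ are named by words $w=\varepsilon_0\cdots\varepsilon_n$, where $\varepsilon_0$ is an edge of $G_0$ and $\varepsilon_{i+1}$ is an edge of the graph that replaces $\varepsilon_i$. We call $n$ the \emph{depth} of $w$. The infinite words of this form are \emph{addresses}, and they form a Cantor set $\Omega$. The vertices of expansions of $G_0$ are the \emph{gluing vertices}, or just \emph{vertices}, and they form a set $\V$. An address is an \emph{end} at $v\in\V$ if all its long prefixes are incident with $v$.

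\begin{definition}[Limit space, cells, pieces]
The \emph{limit space} $X$ is obtained from $\Omega$ by identifying, for each vertex, all the ends at that vertex. It is compact and metrizable, and we regard $\V$ as a subset of it. The \emph{cell} $C=C(w)$ is the image of the set of addresses with prefix $w$. We write $\partial C$ for the set of endpoints of $w$, and $C^\circ=C\setminus\partial C$ for the \emph{interior} of $C$. An \emph{expansion of $C$} is an expansion of the single edge $w$. A \emph{piece} is a non-empty finite union of cells.
\end{definition}

The set $C^\circ$ is open and is dense in $C$. Two cells are nested or have disjoint interiors, and diameters of cells tend to $0$ with the depth. The topological frontier of a piece is a finite set of vertices. We write $C_n(\xi)$ for the cell of depth $n$ given by a prefix of $\xi\in\Omega$. A subset of $X$ \emph{contains} the end $\xi$ at $v$ if it contains $C_n(\xi)\setminus\{v\}$ for large $n$.

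\begin{lemma}[Ends and components]\label{lem:pieces}\leavevmode
\begin{enumerate}
\item The space $X$ and all cells are arcwise connected.
\item There are at most $\Delta$ ends at a vertex $v$. If $\xi$ is one of them and $n$ is large, then $v$ has degree one in every expansion of $C_n(\xi)$, and $C_n(\xi)\setminus\{v\}$ is connected.
\item If $W\subseteq\V$ is finite and non-empty, then every component of $X\setminus W$ contains an end at a point of $W$. Its closure is a piece with frontier in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X$ and its cells are connected because all their expansions are. Being finite unions of arbitrarily small continua, they are locally connected, hence arcwise connected.

The degree of $v$ never drops under expansion, so it eventually stabilizes. From then on the edges at $v$ correspond to the ends at $v$, and $v$ is a leaf in every expansion of such an edge. Deleting the edge at a leaf keeps the rest of a graph connected, so $C_n(\xi)\setminus\{v\}$ is an increasing union of connected pieces.

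For (3), take $n$ so large that $C\setminus W$ is connected for every cell $C$ of depth $n$. The components of $X\setminus W$ are unions of these sets. Since $X$ is connected, each component involves a cell that meets $W$.
\end{proof}

\subsection{Rearrangement groups}

\begin{definition}[Rearrangement group]
Let $w$ and $w'$ be edges of the same color that are both loops or both non-loops. The prefix replacement $w\zeta\mapsto w'\zeta$ induces the \emph{canonical} homeomorphism $C(w)\to C(w')$. A \emph{rearrangement} is a homeomorphism of $X$ that is canonical on each cell of some expansion of $G_0$. The rearrangements form the \emph{rearrangement group} $\Gamma$.
\end{definition}

Equivalently, rearrangements are the maps induced by isomorphisms between expansions of $G_0$. The group $\Gamma$ acts on $\Omega$, on $\V$ and on the set of pieces. If $g$ replaces a prefix $w$ of $\xi$ by $w'$, put $\lambda(g,\xi)=|w'|-|w|$. Then $\lambda(gh,\xi)=\lambda(g,h\xi)+\lambda(h,\xi)$. If $g\xi=\xi$ and $\lambda(g,\xi)=0$, then $g$ is the identity on some $C_n(\xi)$.

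A homeomorphism that agrees with a rearrangement on each of finitely many pieces covering $X$ is a rearrangement. In particular, if $g\in\Gamma$ preserves a piece $P$ and fixes its frontier pointwise, we may \emph{restrict} $g$ to $P$ by redefining it to be the identity elsewhere. An element is \emph{supported in} a set if it is the identity outside that set. We call $\Gamma$ \emph{micro-supported} if the interior of every cell supports a non-trivial element.

An element is \emph{regular} at a vertex $q$ if it is canonical on a cell with $q$ in its interior, and \emph{singular} at $q$ otherwise. Each element has finitely many singular vertices. If $g$ is regular at $q$, it maps the smallest cell with $q$ in its interior canonically onto the corresponding cell for $gq$. Hence regularity is preserved by products and inverses, and the germ of $g$ at $q$ is determined by $q$ and $gq$.

A canonical homeomorphism other than the identity has finitely many fixed points. As expansions are connected, this gives the following.
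\begin{equation}\label{eq:boundary}
\parbox{0.85\textwidth}{If $g\ne1$ is the identity on some cell, then $g$ fixes a vertex $p$ without being the identity on any neighborhood of $p$.}
\end{equation}

\begin{example}[The Basilica]\label{ex:basilica}
There is one color. The replacement graph is a directed path with edges $1,3$, together with a loop $2$ at its middle vertex. The base graph is a directed cycle with edges $b,d$, together with loops $a$ and $c$ at the initial and terminal vertices of $b$. The rearrangement group is $T_B$.

In any expansion, each edge lies on exactly one simple cycle, each vertex lies on exactly two, and the cycles are attached in the pattern of a tree. Expanding an edge subdivides one cycle and attaches a new one. The union of these trees is a tree $\T$ on which $T_B$ acts. Its nodes correspond to the bounded Fatou components, and its edges are the gluing vertices. We write $d(p,q)$ for the distance between the midpoints of the edges $p,q\in\V$. Each $p\in\V$ cuts $X$ into two pieces, the \emph{branches} at $p$, one for each half-tree. The branch facing away from the cycle $bd$ is the cell of a loop.

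For each edge $w$, the interior of $C(w)$ supports the element
\[
\rho_w\colon\quad w11\mapsto w1,\quad w12\mapsto w2,\quad w13\mapsto w31,\quad w2\mapsto w32,\quad w3\mapsto w33 .
\]
\end{example}

For $H\le\Gamma$, two cells are in the same \emph{$H$-class} if an element of $H$ maps one canonically onto the other. On passing to a subgroup of finite index, each class splits into finitely many classes.

\begin{lemma}[Finitely many classes]\label{lem:classes}
Let $H\le\Gamma$ be finitely generated. The cells on which some element of $H$ is not canonical fall into finitely many $H$-classes. These cells include all those whose interior supports a non-trivial element of $H$.
\end{lemma}

\begin{proof}
Choose $n$ such that the generators and their inverses are canonical on all cells of depth at least $n$. If the class of $C$ contains no cell of depth less than $n$, then every element of $H$ is canonical on $C$, by induction on word length. For the second claim, the only canonical map $C\to C$ is the identity.
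\end{proof}

The next lemma is a variant of the fact that orbital graphs of finitely generated subgroups of Thompson's group $V$ are tree-like \cite{HSZ,BDPR}; compare also \cite{VF}.

\begin{lemma}[Virtual freeness]\label{lem:vfree}
Let $H\le\Gamma$ be finitely generated and let $\xi\in\Omega$. If no non-trivial element of $H$ is the identity on any $C_n(\xi)$, then $H$ is virtually free.
\end{lemma}

\begin{proof}
Let $A$ be the finite alphabet in which addresses are written. Make $A^\N\times\Z$ into a graph by joining $(\alpha\eta,m+1)$ to $(\eta,m)$ for $\alpha\in A$. Each node has exactly one lower neighbor, so this is a forest of bounded degree. By hypothesis the map $h\mapsto(h\xi,\lambda(h,\xi))$ is injective. There is an $r$ such that the images of $h$ and $sh$ are at distance at most $r$, for every $h\in H$ and every generator $s$. The preimages of the balls of radius $r$ therefore form a tree decomposition of the Cayley graph, with parts of bounded size. A finitely generated group whose Cayley graph has finite tree-width is virtually free \cite{KL}.
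\end{proof}

\subsection{Cube complexes for rearrangement groups}\label{sec:cubes}

We use a version of the complex of \cite{BF19}. It is needed only in Section~\ref{sec:positive}.

\begin{definition}[Tilings]
A \emph{tile} is a pair $(g,C)$ with $g\in\Gamma$ and $C$ a cell. We identify $(g,C)$ with $(g',C')$ if $g'^{-1}g$ maps $C$ canonically onto $C'$. We think of the tile as the set $gC$, with interior $gC^\circ$ and endpoints $g\partial C$. \emph{Expanding} it replaces it by the tiles $(g,D)$, where $D$ runs over the maximal proper subcells of $C$. A \emph{tiling} of a piece $P$ is a finite set of tiles with disjoint interiors and union $P$.
\end{definition}

The tiles of a tiling meet only in common endpoints, and each vertex lies in at most $\Delta$ of them. Every tiling can be expanded until all its tiles have the form $(1,C)$, so any two tilings of $P$ have a common expansion.

\begin{definition}[The cube complex]
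The $0$-cubes of $K$ are the tilings of $X$. A tiling together with $k$ of its tiles spans a $k$-cube, whose corners are obtained by expanding subsets of those $k$ tiles. The \emph{height} of a tiling is its number of tiles, and we extend it affinely over cubes. The union of the cubes of maximal height at most $m$ is $K_m$.
\end{definition}

An element fixing every tile of a tiling of $X$ is trivial, so $\Gamma$ acts on $K$ with finite stabilizers. The complex is contractible by the argument of Stein \cite{Bro92}, which we recall. Tilings form a directed poset under expansion, so its realization is contractible. The complex $K$ is the union of the \emph{elementary} intervals $[x,y]$, those in which $y$ arises by expanding some tiles of $x$ once. If $[x,y]$ is not elementary, then $z\ge z_0\le y_0$ contracts the open interval $(x,y)$, where $z_0$ is the largest elementary expansion of $x$ below $z$. Hence adding the other intervals to $K$, in order of increasing height difference, does not change the homotopy type.

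We will use three known results.
\begin{itemize}
\item[(T1)] \cite[Theorems~2.2 and~3.2]{Bro87}. Suppose that each $K_m$ is cocompact. Suppose also that for all $n$ and $m$, some inclusion $K_m\to K_{m'}$ is trivial on homotopy groups and reduced homology groups in degrees less than $n$. Then $\Gamma$ is of type $\F_\infty$.
\item[(T2)] \cite[Theorem~4.9]{BF19}. Let $n,k\ge1$. Suppose that a finite flag complex has an $nk$-simplex such that every vertex of the complex is adjacent to all but at most $k$ vertices of that simplex. Then the complex is $(n-1)$-connected.
\item[(T3)] \cite{Sma}. A continuous surjection of compact polyhedra whose fibers are $(n-1)$-connected polyhedra induces isomorphisms on $\pi_i$ for $i<n$.
\end{itemize}

\section{Proofs for the Basilica}\label{sec:basilica}

Here we prove Theorems~\ref{thm:A} and~\ref{thm:B}. The obstruction to type $\FP_2$ is Proposition~\ref{prop:key}, which holds in every rearrangement group and is used again in Section~\ref{sec:general}. The idea of replacing a stabilizer by a finitely generated subgroup goes back to Bieri and Strebel \cite{BS} and to Cornulier's work on wreath products \cite{Cor}. Germ data were used to compare a Thompson-like group with a wreath product in \cite{Zar}.

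\begin{proposition}[Centralizers]\label{prop:key}
Let $H\le\Gamma$ be of type $\FP_2$ and let $p$ be a vertex with stabilizer $H_p$. Suppose that $g\in H_p$ is not the identity near $p$. Then the centralizer of $g$ in $H_p$ lies in a finitely generated subgroup of $H_p$.
\end{proposition}

\begin{proof}
Let $N\trianglelefteq H_p$ consist of the elements that are the identity near $p$. Let $I$ be the augmentation ideal of $\Z[H_p/N]$, and let $\bar g\ne1$ be the image of $g$ in $H_p/N$. Then
\begin{equation}\label{eq:aug}
\bar g-1\notin(\bar g-1)I .
\end{equation}
Indeed, otherwise $\bar gy=y$ for some $y$ of augmentation $1$. But $\bar gy=y$ forces $y=0$ if $\bar g$ has infinite order, and otherwise forces the order of $\bar g$ to divide the augmentation of $y$.

Call two vertices of the orbit $Hp$ equivalent if they are equal, or if some element of $H$ is regular at the first and takes it to the second. The germ of such an element is unique. We can therefore choose a section $s\colon Hp\to H/N$ of the map $hN\mapsto hp$ such that $s(p)=N$ and
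\[
s(hq)=hs(q)\quad\text{whenever $h\in H$ is regular at $q$.}
\]
To do so, choose $s$ on one vertex of each equivalence class and extend it by this formula. Now put
\[
c(h)=\sum_{q\in Hp}\bigl(hs(q)-s(hq)\bigr).
\]
The sum is finite, and $c(hh')=c(h)+hc(h')$. So $c$ is a $1$-cocycle with values in
\[
M=\ker\bigl(\Z[H/N]\to\Z[Hp]\bigr)=\Z H\otimes_{H_p}I .
\]
The component of $c(g)$ in $1\otimes I$ is $\bar g-1$.

The module $M$ is the direct limit of the modules $\Z H\otimes_{Q}I$, where $Q$ runs over the finitely generated subgroups of $H_p$. A $1$-cocycle is the same as a module homomorphism from the augmentation ideal of $\Z H$, and this ideal is finitely presented because $H$ is of type $\FP_2$. Hence $c$ lifts to a cocycle with values in some $\Z H\otimes_{Q}I$. Restrict the lift to $H_p$ and project it to the $H_p$-summand $\Z H_p\otimes_{Q}I$. This gives a cocycle
\[
e\colon H_p\to\Z H_p\otimes_{Q}I
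\]
such that $e(g)$ maps to $\bar g-1$ in the limit $I$. After enlarging $Q$ we may assume that $g\in Q$ and $e(g)=1\otimes(\bar g-1)$.

If $z\in H_p$ commutes with $g$, then $(z-1)e(g)=(g-1)e(z)$. Apply the $Q$-equivariant projection onto $1\otimes I$. The right side lands in $(\bar g-1)I$. If $z\notin Q$, the left side becomes $-(\bar g-1)$, contradicting \eqref{eq:aug}. Thus $z\in Q$.
\end{proof}

For the rest of the section $\Gamma=T_B$. We first find an element with a large centralizer.

\begin{lemma}[Disjoint conjugates]\label{lem:lamps}
Let $H\le T_B$ be finitely generated and neither elliptic nor virtually free. Then there are $f,t\in H$ such that $f\ne1$, the element $t$ is hyperbolic on $\T$, and the conjugates $t^nft^{-n}$, $n\in\Z$, are supported in pairwise disjoint pieces.
\end{lemma}

\begin{proof}
A finitely generated group acting on a tree without a fixed point contains a hyperbolic element $t$ \cite[I.6.5]{Ser}. Let $q\in\V$ be an edge of its axis, and let $B^+,B^-$ be the branches at $q$, with $tB^+\subset B^+$. For large $n$ the branches $B_n^\pm=t^{\pm n}B^\pm$ face away from the cycle $bd$, so they are cells. They form neighborhood bases of two points $x^\pm\in X$.

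By Lemma~\ref{lem:vfree}, some $g\in H\setminus\{1\}$ is the identity on some $B_n^-$. After conjugating by a power of $t$, we may assume that $g$ is the identity on $B^-$. Then $g_n=t^ngt^{-n}$ is supported in $B_n^+$.

We claim that some $f\in H\setminus\{1\}$ is the identity near both $x^+$ and $x^-$. If $gx^+\ne x^+$, then $gB_n^+$ misses both points for large $n$, and we take $f=gg_ng^{-1}$. If $gx^+=x^+$, then $g$ fixes the ray in $\T$ from $q$ towards $x^+$, so it preserves every $B_n^+$ with $n\ge0$. For large $n$ it is canonical on the cell $B_n^+$, hence the identity there, and we take $f=g$.

Thus $f$ is supported in the piece between $t^{-m}q$ and $t^mq$ for some $m$. Replace $t$ by $t^{2m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $H\le T_B$ is of type $\FP_2$ and is neither elliptic nor virtually free. Take $f$ and $t$ from Lemma~\ref{lem:lamps}. By \eqref{eq:boundary}, $f$ fixes a vertex $p$ and is not the identity near $p$. In particular it is singular at $p$. All the elements $f_n=t^nft^{-n}$ fix $p$ and commute with $f$. By Proposition~\ref{prop:key} they lie in a finitely generated subgroup $Q\le H_p$.

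A singular vertex of an element of $Q$ lies in the $Q$-orbit of a singular vertex of a generator. Since $Q$ fixes $p$, these vertices are at bounded distance from $p$ in $\T$. But $f_n$ is singular at $t^np$, and $d(p,t^np)\to\infty$. This is a contradiction.
\end{proof}

For Theorem~\ref{thm:B} we use the action of $T_B$ on a circle \cite{BF15}, in a triadic parametrization. Order the edges of an expansion lexicographically and read this order cyclically. The successor of an edge ending at $p$ is then the edge that leaves $p$ along the other cycle through $p$. So isomorphisms of expansions preserve the cyclic order.

Give $a,b,c,d$ the four unit arcs of $\R/4\Z$, and give $w1,w2,w3$ the three thirds of the arc of $w$. Then $T_B$ acts on this circle by orientation-preserving piecewise linear maps whose slopes are powers of $3$. The breakpoints lie in the set $\D$ of triadic points. Each point of $\D$ separates two consecutive edges of some expansion, so it lies over a vertex. The map $\D\to\V$ is equivariant, and we pull $d$ back along it. By the chain rule,
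\[
j(g)=\sum_{x\in\D}\log_3\frac{g'(x+)}{g'(x-)}\,[gx]
\]
is a $1$-cocycle with values in $\Z[\D]$. This is the jump cocycle familiar from the discrete Godbillon--Vey class \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $k\ge2$. For $\x\in\D^k$ let $\epsilon_\x\colon\Z[\D]^{\otimes k}\to\Z$ be the sum of the coefficients on the orbit $T_B\x$. Applying this invariant map to the $k$th cup power of $j$ gives a $k$-cocycle with trivial coefficients,
\[
\omega_\x(g_1,\dots,g_k)=\epsilon_\x\bigl(j(g_1)\otimes g_1j(g_2)\otimes\dots\otimes g_1\cdots g_{k-1}j(g_k)\bigr).
\]
Put $\sigma(\x)=\sum_{i<l}d(x_i,x_l)$. This is invariant under $T_B$ and under permutations of the entries.

Choose loops $w_1,\dots,w_k$ with pairwise disjoint cells, based at $p_1,\dots,p_k$. Let $f_1=\rho_{w_11}$, and let $x_1$ be the initial point of the arc of $w_1$. For $i\ge2$ let $f_i=\rho_{w_i3}$, and let $x_i$ be the terminal point of the arc of $w_i$. The coefficient of $x_i$ in $j(f_i)$ is $1$, and every other point occurring in $j(f_i)$ lies over $C(w_i)^\circ$. The $f_i$ commute, so
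\[
\tau=\sum_{\pi\in S_k}\sgn(\pi)\,[f_{\pi(1)}|\cdots|f_{\pi(k)}]
\]
is a cycle in the bar complex. Since $f_i$ fixes $j(f_l)$ for $i\ne l$, for every $\x'\in\D^k$ we have
\[
\omega_{\x'}(\tau)=\sum_{\pi\in S_k}\sgn(\pi)\,\epsilon_{\x'}\bigl(j(f_{\pi(1)})\otimes\dots\otimes j(f_{\pi(k)})\bigr).
\]

If $y_i$ occurs in $j(f_i)$ for each $i$, then $d(y_i,y_l)=d(y_i,x_i)+d(x_i,x_l)+d(x_l,y_l)$ for $i\ne l$. Hence $\sigma(y_1,\dots,y_k)>\sigma(\x)$ unless $(y_1,\dots,y_k)=\x$. It follows that $\omega_{\x'}(\tau)=0$ when $\sigma(\x')<\sigma(\x)$. It also follows that $\omega_\x(\tau)$ is the sum of the signs of those permutations of $x_1,\dots,x_k$ that are induced by elements of $T_B$.

Such an element permutes the $p_i$. It also permutes the cells $C(w_i)$, because $C(w_i)$ is the branch at $p_i$ that misses the other $p_l$. It takes initial points of their arcs to initial points, so it fixes $x_1$. Preserving the cyclic order, it fixes every $x_i$. Thus $\omega_\x(\tau)=1$.

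Replacing $w_1$ by $w_12^m$, for $m=0,1,2,\dots$, gives cycles $\tau_m$ and tuples $\x_m$ with $\sigma(\x_m)$ strictly increasing. The integer matrix $\bigl(\omega_{\x_m}(\tau_{m'})\bigr)$ is triangular with ones on the diagonal. So the classes of the $\tau_m$ are linearly independent over every field.
\end{proof}

\section{Proof for general limit spaces}\label{sec:general}

We now prove Theorem~\ref{thm:C}. We first reduce to micro-supported groups. The main step is then to deduce from Proposition~\ref{prop:key} that type $\FP_2$ forces an oligomorphic action. The last step derives type $\F_\infty$ from the cube complex.

\subsection{Elements with small support}

A \emph{dilation} at an end $\xi$ is an element $t\in\Gamma$ with $t\xi=\xi$ and $\lambda(t,\xi)<0$. For some $m>0$ and all large $n$, it maps $C_{n+m}(\xi)$ canonically onto $C_n(\xi)$.

\begin{lemma}[Dilations]\label{lem:dilation}
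Let $\xi$ be an end at $v$, and suppose that the cells $C_n(\xi)$ fall into finitely many $H$-classes, where $H\le\Gamma$. Then $H$ contains a dilation at $\xi$. Moreover, $\Gamma$ contains one that is supported in the component of $X\setminus\{v\}$ containing $\xi$.
\end{lemma}

\begin{proof}
Take two deep cells of $\xi$ in the same class, such that $v$ is the initial endpoint of both or the terminal endpoint of both. By Lemma~\ref{lem:pieces}, $\xi$ is the only end at $v$ in either cell. So an element mapping the smaller canonically onto the larger is a dilation at $\xi$. It preserves the component in question, and we restrict it to the closure of that component.
\end{proof}

\begin{proposition}[Small supports]\label{prop:small}
Suppose that $\Gamma$ is finitely generated and has finitely many orbits in $\V$. Then $\Gamma$ is micro-supported, or $X$ is a circle and $\Gamma$ is virtually free.
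\end{proposition}

\begin{proof}
There is no cell $C$ on which all of $\Gamma$ is canonical. Indeed, some $g$ takes a vertex of $C^\circ$ to a different vertex of $C^\circ$, so the cells $C$ and $gC$ would be properly nested. The powers of $g$ or of $g^{-1}$ would then give an infinite ascending chain of cells. By Lemmas~\ref{lem:classes} and~\ref{lem:dilation}, there is therefore a dilation at every end. Also, every piece with only one frontier point supports a non-trivial element.

Assume that $\Gamma$ is not micro-supported. Passing to a subcell, we find a cell $C\ne X$ that supports no non-trivial element. Then every piece in $C$ has at least two frontier points.

\emph{Step 1: $C$ is an arc.} Decompose an expansion of $C$ into blocks, in the sense of graph theory. If there are several blocks, each extremal one contains a point of $\partial C$ that is not a cut vertex. Hence the blocks form a chain, and the piece $Z$ given by any block has exactly two frontier points $q,q'$. Suppose that this block has more than one edge. Then $Z$ contains two arcs from $q$ to $q'$ with disjoint interiors.

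Let $\Xi$ be the set of ends at $q$ contained in $Z$. Let $S$ be the set of vertices $r\ne q$ such that some component of $X\setminus\{q,r\}$ has $r$ in its closure and contains no end from $\Xi$. Then $q'\in S$. On the other hand, let $r\in Z\setminus\{q,q'\}$ be a vertex, and let $U$ be a component of $X\setminus\{q,r\}$ with $r$ in its closure. If $q'\in U$, then one of the two arcs shows that $U$ contains an end from $\Xi$. If $q'\notin U$, then $U\subseteq Z$, so its closure has both $q$ and $r$ as frontier points, and again $U$ contains an end from $\Xi$. Thus $r\notin S$.

Every component of $Z\setminus\{q,q'\}$ likewise contains an end from $\Xi$. So $Z\setminus\{q,q'\}$ is the union of the components of $X\setminus(S\cup\{q\})$ that contain an end from $\Xi$. A suitable power of a dilation at an end in $\Xi$ fixes all ends at $q$. By this description it preserves $Z$, and then it fixes $q'$. Its restriction to $Z$ contradicts the choice of $C$. So every expansion of $C$ is a path, and $C$ is an arc.

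\emph{Step 2: a minimal action.} Consider the points of $X$ that have a neighborhood homeomorphic to $\R$, and let $Y$ be the component of this set that contains $C^\circ$. Either $Y$ is a line, or $Y=X$ is a circle. Let $H\le\Gamma$ consist of the elements preserving $Y$ and its orientation. We claim:
\begin{equation}\label{eq:interval}
\parbox{0.85\textwidth}{If the $H$-translates of an open interval $J\subseteq Y$ are pairwise equal or disjoint, then a compact subinterval of $J$ supports a non-trivial element.}
\end{equation}
The stabilizer $H_J$ contains a dilation $t$ at an end of any given vertex $v\in J$. The fixed set of $t$ in $J$ has finite frontier, which includes $v$. So any element of $H_J$ that commutes with $t$ on $J$ fixes $v$. As $H_J$ does not fix all the vertices of $J$, some commutator $g$ of $H_J$ is non-trivial on $J$.

For each $n$, some terminal segment of $J$ lies in the interior of a single cell of depth $n$. These cells define an address $\eta$ fixed by $H_J$. Since $\lambda(\cdot,\eta)$ is a homomorphism on $H_J$, it vanishes on $g$. So $g$ is the identity on a terminal segment of $J$, and similarly on an initial segment. Restricting $g$ proves \eqref{eq:interval}.

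It follows that each $H$-orbit is dense between any two of its points in $C^\circ$. Otherwise \eqref{eq:interval} would apply to a complementary interval of its closure lying in $C$. Choose a dilation that maps a cell $D'$ of its end onto a larger cell $D\subseteq C^\circ$, and let $W=(D')^\circ$. An orbit that meets $W$ accumulates at one endpoint of $W$ and reaches or passes the other, so it is dense in $W$. Let $J$ be the component of $HW$ that contains $W$. Then $H_J$ acts minimally on $J$.

\emph{Step 3: compressing a support.} Assume that we are not in the case where $X$ is a circle and $\Gamma$ is virtually free. Then a compact arc of $J$ supports some $g\ne1$. This follows from \eqref{eq:interval} if $J$ is an interval, and from Lemma~\ref{lem:vfree} if $J$ is a circle. Shrinking the arc, we may assume that its initial point $a$ is a vertex near which $g$ is not the identity.

We use an idea of Margulis, see \cite{Ghy}. Pass to the universal cover $\R$ of $J$ and the group of all lifts of elements of $H_J$, which acts minimally. Put
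\[
\theta(x)=\sup\{y\ge x: [x,y]\text{ can be moved into a lift of }W\}\in(x,\infty].
\]
This function is non-decreasing and equivariant. If $\theta(a)=\infty$, then a conjugate of $g$ is supported in $W$, a contradiction. Otherwise $\theta$ is finite everywhere, by minimality. It is not constant, and the set where it is locally constant is open and invariant, so it is strictly increasing.

The lift of $g$ fixing $a$ fixes all $x<a$ close to $a$. It therefore fixes the infinitely many points $\theta(x)\in(a,\theta(a))$. So it is the identity on a subinterval of $(a,\theta(a))$, and fixes a vertex $b$ there. The restriction of $g$ to $[a,b]$ is non-trivial and has a conjugate supported in $W$, again a contradiction.
\end{proof}

\subsection{From type $\FP_2$ to an oligomorphic action}

In this subsection $\Gamma$ is micro-supported and of type $\FP_2$. By Lemma~\ref{lem:classes} there are finitely many $\Gamma$-classes of cells, so Lemma~\ref{lem:dilation} applies to every end.

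\begin{lemma}[Classes under a stabilizer]\label{lem:stab}
Suppose that $g\in\Gamma_p$ is not the identity near the vertex $p$, but is the identity near the point with address $\xi$. Then the cells $C_n(\xi)$ fall into finitely many $\Gamma_p$-classes.
\end{lemma}

\begin{proof}
For large $n$, every element supported in $C_n(\xi)^\circ$ fixes $p$ and commutes with $g$. Apply Lemma~\ref{lem:classes} to the finitely generated subgroup given by Proposition~\ref{prop:key}.
\end{proof}

Call an address $\xi$ \emph{flexible} if, for arbitrarily large $i$, there are $l>k\ge i$ and an element supported in $C_i(\xi)^\circ$ that maps $C_l(\xi)$ canonically onto $C_k(\xi)$.

\begin{lemma}[Ends are flexible]\label{lem:ends}
Let $\xi$ be an end at $v$. For every large $i$ there is a dilation at $\xi$ supported in $C_i(\xi)^\circ$.
\end{lemma}

\begin{proof}
Let $C=C_i(\xi)$ be as in Lemma~\ref{lem:pieces}(2), with $\partial C=\{v,u\}$. Choose $g\ne1$ supported in a cell inside $C^\circ$. By \eqref{eq:boundary} it fixes a vertex $p\in C^\circ$ near which it is not the identity. Let $E$ be an expansion of $C$ that has $p$ as a vertex.

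We may assume that $p\neq v$ lies on a simple path from $v$ to $u$ in $E$, and that $g$ is the identity near $v$. Indeed, if $p$ lies on no such path, then some vertex $p'$ on such a path separates $p$ from $\{u,v\}\setminus\{p'\}$ in $E$. Here $p'\ne v$, since $v$ is a leaf. The closure of the component of $X\setminus\{p'\}$ containing $p$ misses $v$. Replace $p$ by $p'$, and replace $g$ by a dilation at an end at $p'$ that is supported in this component.

By Lemmas~\ref{lem:stab} and~\ref{lem:dilation}, there is now a dilation $t$ at $\xi$ that fixes $p$. For a vertex $r\ne v$, let $U_r$ be the component of $X\setminus\{v,r\}$ containing $\xi$. Note that $tU_r=U_{tr}$. Let $q$ be the last vertex of our path, up to and including $p$, that lies on every path from $v$ to $u$ in $E$. Then $q\ne v$ and $U_q\subseteq C^\circ$. It suffices to show that $tq=q$, for then we can restrict $t$ to the closure of $U_q$.

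This is clear if $q=p$. Otherwise $q$ and $p$ lie in a common block of $E$ with more than one edge. So $C$ contains two arcs from $v$ to $p$ that share an initial arc $\alpha$ from $v$ to $q$, and then meet only at $p$. Call a vertex $r\notin\{v,p\}$ a \emph{gate} if $p\notin U_r$. Every gate lies on both arcs, hence on $\alpha$. The vertex $q$ is a gate, because $p$ is joined to $u\notin U_q$ in $X\setminus\{v,q\}$.

Let $r,r'$ be gates, with $r$ before $r'$ on $\alpha$. Then $r\in U_{r'}$. Also $r'\notin U_r$, since $r'$ is joined to $p$ in $X\setminus\{v,r\}$. So the order of the gates along $\alpha$ is given by a $t$-invariant relation. As $t$ permutes the gates, it fixes the last one, which is $q$.
\end{proof}

\begin{lemma}[All addresses are flexible]\label{lem:flexible}
Every $\xi\in\Omega$ is flexible.
\end{lemma}

\begin{proof}
We may assume that the point $x$ with address $\xi$ is not a vertex. For a vertex $p$, let $\Gamma_p^*$ be the subgroup fixing every end at $p$. It has finite index in $\Gamma_p$. Apply Lemma~\ref{lem:stab} to a dilation with small support from Lemma~\ref{lem:ends}. This shows:
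\begin{equation}\label{eq:classes}
\text{For every $p\in\V$, the cells of $\xi$ fall into finitely many $\Gamma_p^*$-classes.}
\end{equation}
Choose cells $C_0,C_1,\dots$ of $\xi$ with $C_{i+1}\subseteq C_i^\circ$, and put $A_{il}=C_i\setminus C_l^\circ$ for $i<l$. If we delete the edge of $C_l$ from an expansion of $C_i$ containing it, the components of the remaining graph correspond to those of $A_{il}$. So there are at most two, and each meets $\partial C_l$.

\emph{Case 1: for infinitely many $i$, there is a vertex $p$ such that the component $U$ of $X\setminus\{p\}$ containing $x$ lies in $C_i^\circ$.} By \eqref{eq:classes}, some $g\in\Gamma_p$ maps $C_l$ canonically onto $C_k$, where $l>k$ and $C_k\subseteq U$. It preserves $U$, and its restriction to the closure of $U$ is as required.

Outside Case 1 we may discard finitely many $C_i$ and assume that there is no such $p$ for any $i$. Then no single vertex meets all paths from $\partial C_i$ to $\partial C_l$ in an expansion of $C_i$. By Menger's theorem, $A_{il}$ contains two disjoint arcs joining the two points of $\partial C_i$ to the two points of $\partial C_l$. We call these arcs \emph{rails}.

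\emph{Case 2: for infinitely many $i$, all the $A_{il}$ are disconnected.} Fix such an $i$ and let $\partial C_i=\{a,b\}$. Each component of $A_{il}$ contains one rail. So the components are pieces $P_l$ and $Q_l$ with frontiers in $\{a,a_l\}$ and $\{b,b_l\}$ respectively, where $\partial C_l=\{a_l,b_l\}$. By \eqref{eq:classes} and the pigeonhole principle, there are $l>k>i$, $g\in\Gamma_a^*$ and $h\in\Gamma_b^*$ such that both elements map $C_l$ canonically onto $C_k$, taking $a_l$ to $a_k$.

By Lemma~\ref{lem:pieces}(3), $P_l$ is the closure of the union of certain components of $X\setminus\{a,a_l\}$. They are the ones that contain an end at $a$ in $C_i$ or an end at $a_l$ outside $C_l$. Hence $gP_l=P_k$, and likewise $hQ_l=Q_k$. The required element is $g$ on $P_l\cup C_l$, is $h$ on $Q_l$, and is the identity outside $C_i$.

\emph{Case 3: for every large $i$, some $A_{il}$ is connected.} We show that this cannot happen. If $A_{il}$ is connected, the rails show that $A_{il'}$ is connected for all $l'>l$. After passing to a subsequence, all the $A_{il}$ are therefore connected. Let $a\in\partial C_0$. By \eqref{eq:classes}, some $g\in\Gamma_a$ maps $C_l$ canonically onto $C_k$, where $l>k>0$. Put $A=A_{kl}$ and $D_n=g^nC_k$. The pieces $D_n$ miss $a$, and $D_{n-1}\subseteq g^nC_k^\circ$. The sets $g^nA=D_n\setminus g^{n-1}C_k^\circ$, for $n$ even, are pairwise disjoint.

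Let $E$ be an expansion of $G_0$ whose vertices include $a$ and $\partial C_k$, and let $n\ge2$. Concatenating translates of the rails of $A$ gives two disjoint arcs in $D_{n-1}$ from $g^nA$ to $\partial C_k$. A third arc, disjoint from these, runs from $a$ to its first point in $D_n$, and that point lies in $g^nA$. If the connected set $g^nA$ contained no vertex of $E$, it would lie in the interior of one cell of $E$. Each of the three disjoint arcs would then contain an endpoint of that cell, which is impossible. So infinitely many disjoint sets each contain a vertex of the finite graph $E$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:oligo}
If $\Gamma$ is micro-supported and of type $\FP_2$, then its action on $\V$ is oligomorphic.
\end{proposition}

\begin{proof}
Let $C$ be a cell. By Lemma~\ref{lem:flexible} and compactness of $\Omega$, it is a finite union of cells, each of which is mapped canonically onto a cell of smaller depth by an element supported in $C^\circ$. So all but finitely many vertices of $C$ can be moved by such an element to a vertex that appears at a smaller depth. Hence the group of elements supported in $C^\circ$ has finitely many orbits in $\V\cap C$.

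Given a finite set of vertices, apply this to the cells of an expansion containing it. We find that its pointwise stabilizer has finitely many orbits in $\V$. By induction on $n$, there are finitely many orbits in $\V^n$.
\end{proof}

\begin{corollary}[Rabbits]\label{cor:rabbit}
Let the replacement graph be a directed path of length two with one or more loops at its middle vertex. Then, for any connected base graph, $\Gamma$ is not of type $\FP_2$.
\end{corollary}

\begin{proof}
The analogues of the elements $\rho_w$ show that $\Gamma$ is micro-supported. Let $2$ be one of the loops, let $w$ be any edge, and let $p_m$ be the base point of the loop $w2^{m+1}$. For $m\ge1$, exactly $m-1$ vertices separate $p_0$ from $p_m$ in $X$. So the pairs $(p_0,p_m)$ lie in distinct orbits, and Proposition~\ref{prop:oligo} applies.
\end{proof}

\subsection{From an oligomorphic action to type $\F_\infty$}\label{sec:positive}

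In this subsection we assume only that the action on $\V$ is oligomorphic. Instead of analyzing descending links, we lower the height along paths that may first rise by a bounded amount, in the manner of Bieri and Renz \cite{BR}.

\begin{lemma}[Finitely many small tilings]\label{lem:cocompact}
For all $b$ and $s$, the pieces with at most $b$ frontier points form finitely many $\Gamma$-orbits, and so do their tilings with at most $s$ tiles. In particular every $K_m$ is cocompact.
\end{lemma}

\begin{proof}
There are finitely many orbits of frontiers. By Lemma~\ref{lem:pieces}, only finitely many pieces have a given frontier. A tiling of a fixed piece $P$ defines a directed colored graph whose edges are the tiles, and whose vertices include the frontier of $P$. With at most $s$ edges, there are finitely many such graphs up to isomorphisms fixing the frontier. Such an isomorphism defines, tile by tile, a rearrangement supported in $P$ that takes one tiling to the other.
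\end{proof}

Let $r$ bound the numbers of vertices and edges of $G_0$ and of all the $R_c$. Choose $N$ such that every piece with at most $8\Delta$ frontier points has a tiling with fewer than $N$ tiles, and put $s=r(N+\Delta)$. Call a tiling of such a piece a \emph{reducible set} if it has between $N$ and $s$ tiles.

A reducible set can be turned into a smaller tiling of the same piece by a sequence of expansions and their inverses. By Lemma~\ref{lem:cocompact}, there is a constant $L$ such that this can always be done without exceeding the original number of tiles by more than $L$.

\begin{lemma}[Many reducible sets]\label{lem:many}
A tiling of $X$ with $m$ tiles contains at least $(m/s-1)/2$ pairwise disjoint reducible sets.
\end{lemma}

\begin{proof}
Start with all tiles unassigned. As long as some cell contains at least $N$ unassigned tiles, choose a minimal such cell $D$, mark it, and assign to it the set $Z_D$ of unassigned tiles that it contains. Minimal cells exist because deep cells contain no tile.

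Tiles are connected. So a tile in $D$ that lies in no maximal proper subcell contains an endpoint of such a subcell. There are at most $r\Delta$ such tiles, and hence $N\le|Z_D|\le s$. In the same way, at most $s$ tiles remain unassigned at the end. Thus at least $m/s-1$ cells are marked.

Let $P_D$ be the union of all tiles contained in a marked cell $D$. A frontier point of $P_D$ is an endpoint of a tile that meets $D$ without lying in $D$, and such a tile contains a point of $\partial D$. So $P_D$ has at most $4\Delta$ frontier points.

The marked cells form a forest under inclusion, and at least half of them have at most one child in this forest. If $D$ has no child, then $Z_D$ consists of all the tiles in $D$. If it has one child $D'$, then $Z_D$ consists of the tiles in $D$ but not in $D'$. In both cases the union of $Z_D$ has at most $8\Delta$ frontier points, so $Z_D$ is reducible.
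\end{proof}

\begin{proposition}\label{prop:finfty}
If the action of $\Gamma$ on $\V$ is oligomorphic, then $\Gamma$ is of type $\F_\infty$.
\end{proposition}

\begin{proof}
Fix $n\ge2$, and put $M=nL+(2n+1)r+1$ and $c=(n+1)L+(2n+1)r$. A \emph{move} is a union $Z$ of $M$ disjoint reducible sets in some tiling. Reducing them one after another gives an edge path $\gamma_Z$ through tilings of the union of $Z$, which we parametrize by $[0,1]$. Along it the number of tiles stays at most $|Z|+L$, and ends at most $|Z|-M$. Fix one such path for each move. We also allow an \emph{empty move}, which does nothing.

Let $\sigma$ be a cube of the $n$-skeleton $K^{(n)}$. Call a tile \emph{idle} in $\sigma$ if it belongs to all corners of $\sigma$. Consider the flag complex whose vertices are the non-empty moves made of idle tiles, two being adjacent when they are disjoint. If $\sigma$ is high enough, Lemma~\ref{lem:many} provides as many disjoint moves of this kind as we like, since at most $n$ tiles of the lowest corner are not idle. Any move meets at most $Ms$ of them. By (T2) there is an $m_0$ such that this complex is $(n-1)$-connected whenever $\sigma\not\subseteq K_{m_0}$. If $\sigma\subseteq K_{m_0}$, add the empty move as a cone point.

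Let $\Lambda(\sigma)$ be the $n$-skeleton of the resulting complex. It is always finite and $(n-1)$-connected, and $\Lambda(\sigma)\subseteq\Lambda(\tau)$ when $\tau$ is a face of $\sigma$. Let
\[
E=\bigcup_{\sigma\subseteq K^{(n)}}\sigma\times\Lambda(\sigma),
\]
with projection $\pi\colon E\to K^{(n)}$. The fiber over an interior point of $\sigma$ is $\Lambda(\sigma)$. By (T3), each $\pi^{-1}(\sigma)$ is $(n-1)$-connected. Working up through the skeleta, we find a map $\psi\colon K^{(n)}\to E$ with $\psi(\sigma)\subseteq\pi^{-1}(\sigma)$ for all $\sigma$. The map $\pi\psi$ is homotopic to the identity by straight lines within cubes.

For $u\in[0,1]$ define $\Phi_u\colon E\to K$ as follows. Given $(y,\sum_it_iZ_i)$, start at $y$ and follow every path $\gamma_{Z_i}$ up to time $ut_i/\max_jt_j$. This is well defined and continuous, because the $Z_i$ are disjoint and idle. We have $\Phi_0=\pi$.

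The image point lies in a cube of dimension at most $2n+1$, and its height exceeds that of $y$ by at most $(n+1)L$. The height varies by at most $(2n+1)r$ on such a cube. So the image lies in $K_{m+c}$ if $y\in K_m$. If $u=1$ and $y\notin K_{m_0}$, then at least one non-empty move has been completed, so the height has changed by at most $nL-M$. By the choice of $M$, the image then lies in $K_{m-1}$.

Let $\varphi\colon K^{(n)}\to K^{(n)}$ be a cellular approximation of $\Phi_1\psi$. Choose it so that, during the homotopy, each cube stays in the smallest subcomplex containing its image. Put $m_1=m_0+c$. For $m\ge m_1$ we have
\[
\varphi\bigl(K_m^{(n)}\bigr)\subseteq K^{(n)}_{\max(m-1,\,m_1)},
\]
and the restriction of $\varphi$ to $K_m^{(n)}$ is homotopic to the inclusion within $K_{m+c}$.

Now take a sphere of dimension less than $n$ in $K_m^{(n)}$. Since $K$ is contractible, it bounds a disk in $K^{(n)}$. A high power of $\varphi$ takes this disk into $K_{m_1}$, and the sphere is homotopic to its image within $K_{m+c}$. So the sphere is null-homotopic in $K_{m+c}$. The same argument applies to cycles. As $n$ was arbitrary, (T1) and Lemma~\ref{lem:cocompact} finish the proof.
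\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A group of type $\FP_2$ is finitely generated, so (1) implies (3) by Propositions~\ref{prop:small} and~\ref{prop:oligo}. Finitely generated virtually free groups are of type $\F_\infty$, so (3) implies (2) by Proposition~\ref{prop:finfty}. Finally, (2) implies (1) for every group.
\end{proof}

\begin{thebibliography}{BDPR26}

\bibitem[BF15]{BF15} J.~Belk and B.~Forrest, \emph{A Thompson group for the basilica}, Groups Geom. Dyn. \textbf{9} (2015), 975--1000.

\bibitem[BF19]{BF19} J.~Belk and B.~Forrest, \emph{Rearrangement groups of fractals}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4509--4552.

\bibitem[BR88]{BR} R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[BS78]{BS} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

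\bibitem[BDPR26]{BDPR} C.~Bodart, D.~D'Angeli, D.~Perego and E.~Rodaro, \emph{A graph-theoretical characterisation of subgroups of Thompson's group $V$}, arXiv:2608.02111.

\bibitem[Bro87]{Bro87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[Bro92]{Bro92} K.~S.~Brown, \emph{The geometry of finitely presented infinite simple groups}, Algorithms and classification in combinatorial group theory, MSRI Publ. \textbf{23}, Springer, 1992, 121--136.

\bibitem[Cor06]{Cor} Y.~de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem[Ghy01]{Ghy} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem[GS87]{GS} \'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

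\bibitem[Gol26]{Gol} G.~Golan, \emph{Finiteness properties of closed subgroups of Thompson's group $F$}, arXiv:2609.14702.

\bibitem[HSZ26]{HSZ} J.~Hyde, R.~Skipper and M.~C.~B.~Zaremsky, \emph{Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$}, arXiv:2605.20564.

\bibitem[KL05]{KL} D.~Kuske and M.~Lohrey, \emph{Logical aspects of Cayley-graphs: the group case}, Ann. Pure Appl. Logic \textbf{131} (2005), 263--286.

\bibitem[PT24]{PT} D.~Perego and M.~Tarocchi, \emph{Eventually self-similar groups acting on fractals}, arXiv:2412.04138.

\bibitem[Ser80]{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sma57]{Sma} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem[VF26]{VF} \emph{A criterion for virtual freeness in Thompson's group $V$}, arXiv:2612.35299.

\bibitem[WZ16]{WZ} S.~Witzel and M.~C.~B.~Zaremsky, \emph{The Basilica Thompson group is not finitely presented}, arXiv:1603.01150.

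\bibitem[Zar24]{Zar} M.~C.~B.~Zaremsky, \emph{Finite presentability of twisted Brin--Thompson groups}, arXiv:2405.18354.

\end{thebibliography}

\end{document}
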